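# Exact correlation length of the three-dimensional Ising model with strongly correlated site dilution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the cubic-lattice Ising model diluted by a Gaussian field whose covariance decays as $\kappa|x|^{-a}$. For $a\le1$ we determine exactly the leading large-distance decay of the disorder-averaged spin correlation, at any distance from the critical line on its paramagnetic side. The associated length diverges with the Weinrib–Halperin exponent $\nu=2/a$ and an explicit amplitude. For $1<a<3$, which includes the value $a=2$ simulated by Ballesteros and Parisi, we prove exponential decay and $\nu\ge2/a$.

## 1. Introduction

Critical scattering from some crystals shows a narrow line on top of the expected Lorentzian. This has been attributed to quenched disorder with long-range correlations [1,2]. Such experiments probe the Fourier transform of the disorder-averaged correlation function, which is the quantity studied here.

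Weinrib and Halperin [3] treated Gaussian disorder with covariance $|x|^{-a}$ by the renormalization group. They found that it is relevant when it decays slowly enough, and that then

$$\nu=2/a. \tag{1}$$

Honkonen and Nalimov [4] argued that Eq. (1) holds to all orders of perturbation theory.

In three dimensions the evidence is divided. Ballesteros and Parisi [1] simulated the site-diluted model with $a=2$ and obtained $\nu=1.012(16)$. For the same $a$, a two-loop calculation gave $0.7151$ [5] and a simulation with line defects gave $0.958(4)$ [6]. The larger study of Kazmin and Janke [7] found values about 10% above $2/a$.

For uncorrelated disorder, Chayes, Chayes, Fisher and Spencer [8] proved the Harris-type bound $\nu\ge2/d$ for the decay length of the averaged correlation. For correlated disorder, the closest rigorous work concerns percolation. Equation (1) holds for the Gaussian free field on the cable graph [9]. Goswami, Rodriguez and Severo [10] found the exact decay rate of connections for the free field on $\mathbb Z^3$, where $a=1$. Muirhead and Severo [11] extended this to smooth fields with $a\le1$. Their result is exact in $d=2$. In $d\ge3$ their upper and lower bounds involve two thresholds that they could not identify with each other.

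In this study we treat the three-dimensional Ising model. Let $h$ be the level that fixes the concentration, and $h_c$ its critical value. For $a<1$ and all $h<h_c$ we prove

$$\overline{\langle\sigma_0\sigma_x\rangle}=e^{-(1+o(1))(|x|/\xi)^a},\qquad \xi=\Big(\frac{2\kappa}{c_a}\Big)^{1/a}(h_c-h)^{-2/a}, \tag{2}$$

with $c_a$ given in Eq. (13). A logarithmic variant holds at $a=1$. We know of no earlier exact determination of this length for a three-dimensional disordered Ising model.

The underlying mechanism is that a rare fluctuation makes a thin tube critical, at a cost set by the capacity of a segment. We take it from Refs. [10,11]; see Ref. [12] for related rare-region estimates. Our additions are a product bound for the interacting spins and a dichotomy that puts *the same* critical point in the upper and lower bounds.

The length in Eq. (2) is defined by letting $|x|\to\infty$ at fixed $h$. We do not prove that this regime already sets in at $|x|\sim\xi$, which would be needed to transfer the equality to finite-size estimators. For $a=2$ we obtain only an inequality.

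Section 2 introduces the models. Section 3 establishes a finite-size criterion, and Section 4 collects the large-deviation tools. The results are proved in Section 5 and discussed in Section 6.

## 2. The models and the observables

We write $|x|$ for the Euclidean norm and $\|x\|$ for the maximum norm. The cube $\|x-z\|\le L$ is $B_L(z)$, with $B_L=B_L(0)$. Its outer layer $\partial B_L(z)$ has at most $26L^2$ sites. An overline denotes the disorder average. The positive constants $c$ and $A$ may change from line to line.

The disorder is obtained by filtering white noise, as in Ref. [1]:

$$\eta_x=\sum_{y\in\mathbb Z^3}q(x-y)\,u_y ,$$

where the $u_y$ are independent standard Gaussians. We assume that $q\ge0$, that $q$ has cubic symmetry, that $\sum q^2=1$, and that $q(x)\sim q_0|x|^{-(3+a)/2}$ with $q_0>0$ and $0<a<3$. Comparing the sum with an integral, the covariance $C=q*q$ satisfies, for some $\kappa>0$,

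$$C(x)\sim\kappa|x|^{-a},\qquad c(1+|x|)^{-a}\le C(x)\le A(1+|x|)^{-a}. \tag{3}$$

For $\ell\ge1$ we split $\eta=\zeta^\ell+\psi^\ell$, where $\zeta^\ell_x$ contains the terms with $\|x-y\|\le\ell$. The restrictions of $\zeta^\ell$ to sets at mutual $\|\cdot\|$-distances greater than $2\ell$ are independent. Since $q\ge0$,

$$0\le\overline{\psi^\ell_x\psi^\ell_y}\le\min\{C(x-y),\,A\ell^{-a}\}. \tag{4}$$

The Hamiltonian, with the temperature absorbed in the couplings, is

$$H=-\sum_{\langle x,y\rangle}J_{xy}\sigma_x\sigma_y,\qquad J_{xy}=K(h+\eta_x,\,h+\eta_y).$$

Here $K\ge0$ is any symmetric Borel function that is nondecreasing in each argument. Two cases are of main interest.

- **Site dilution (D):** $K(s,s')=\beta\,\mathbf 1_{s>0}\mathbf 1_{s'>0}$. This is the Gaussian model of Ref. [1]. The concentration is $p=\Phi(h)$, with $\Phi$ the normal distribution function.
- **Random temperature (T):** $K(s,s')=e^{(s+s')/2}$. This is a lattice version of the model of Ref. [3], with $\beta=e^h$.

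Let $G_U(x,y)=\langle\sigma_x\sigma_y\rangle_U$, with free boundary conditions on $U$, and let $G$ be its limit as $U\uparrow\mathbb Z^3$. Set $\overline G_h(x)=\overline{G(0,x)}$. We define the critical point as the place where the second-moment correlation length ceases to be finite:

$$h_c=\sup\Big\{h:\ \sum_x|x|^2\,\overline G_h(x)<\infty\Big\}. \tag{5}$$

Section 5.3 shows that $h_c$ is finite in model (T), and in model (D) at low enough temperature.

We use three standard inequalities.

- **Griffiths [13].** Correlations increase with the couplings and with $U$. Moreover, $G_U(x,z)\ge G_U(x,y)G_U(y,z)$.
- **Harris [14].** Bounded increasing functions of the $u_y$ are positively correlated. Every $G_U(x,y)$ is such a function.
- **Simon–Lieb [15].** Consider a ferromagnet on a finite graph $W$, and let $U\subset W$. Let $\partial U$ be the set of sites of $U$ with a neighbour outside $U$. For $x\in U$ and $z\notin U$,

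$$G_W(x,z)\le\sum_{y\in\partial U}G_U(x,y)\,G_W(y,z). \tag{6}$$

## 3. Finite-size scaling techniques

Our finite-size observable is

$$S_L(z)=\sum_{y\in\partial B_L(z)}G_{B_L(z)}(z,y),\qquad s_L(h)=\overline{S_L(0)}.$$

We write $S_L(z;f)$ when $h+\eta$ is replaced by another field $f$. Clearly $S_L\le26L^2$ and $s_L(h)\le\sum_{\|y\|=L}\overline G_h(y)$. Two applications of Eq. (6) give

$$G(0,x)\le S_L(0)\,S_L(x)\qquad(\|x\|>2L). \tag{7}$$

The two factors can be decoupled at the price of a small shift of $h$.

**Lemma 1.** *For $\delta>0$, $\ell\ge1$ and $\|x\|>2L+2\ell$,*

$$\overline{S_L(z;h+\zeta^\ell)}\le s_L(h+\delta)+AL^5e^{-c\delta^2\ell^a}, \tag{8}$$

$$\overline G_h(x)\le s_L(h+\delta)^2+AL^7e^{-c\delta^2\ell^a}. \tag{9}$$

*The constants depend only on $q$.*

*Proof.* By Eq. (4), the probability that $|\psi^\ell|>\delta/2$ somewhere in one or two given cubes of radius $L$ is at most $\epsilon=\min\{1,AL^3e^{-c\delta^2\ell^a}\}$. Outside this event $\zeta^\ell\le\eta+\delta/2$ on the cubes, and Eq. (8) follows by monotonicity.

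Outside the same event, Eq. (7) bounds $G(0,x)$ by

$$S_L(0;h+\tfrac\delta2+\zeta^\ell)\;S_L(x;h+\tfrac\delta2+\zeta^\ell).$$

These two factors are independent, and each has mean at most $s_L(h+\delta)+26L^2\epsilon$. Hence $\overline G_h(x)\le(s_L(h+\delta)+26L^2\epsilon)^2+\epsilon$, which gives Eq. (9). ∎

We iterate this bound along a sequence of scales of the type used for correlated percolation in Ref. [16].

**Proposition 2.** *There are $\varepsilon_0,A_0>0$, depending only on $q$, with the following property. Suppose that $L\ge2$, $\delta>0$, $\delta^2L^a\ge A_0\log L$ and $L^2s_L(h)\le\varepsilon_0$. Then, for large $|x|$,*

$$\overline G_{h-\delta}(x)\le\begin{cases}\exp(-c|x|/L),&a>1,\\ \exp\!\big(-c(|x|/L)^a/\log^{10}|x|\big),&a\le1.\end{cases}$$

*Proof.* Start from $L_0=L$ and $h_0=h$, and define

$$\ell_k=\Big\lceil\frac{L_k}{(k+1)^2}\Big\rceil,\qquad L_{k+1}=2L_k+2\ell_k+1,\qquad h_{k+1}=h_k-\frac{\delta}{2(k+1)^2}.$$

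Then $L_{k+1}\le5L_k$, $2^kL\le L_k\le A2^kL$ and $h_k\ge h-\delta$.

Put $A_1=26\cdot5^4$ and $v_k=A_1L_k^2s_{L_k}(h_k)$. Apply Eq. (9) at scale $L_k$, sum it over $\partial B_{L_{k+1}}$, and use $4+2a\le10$. We find that $v_{k+1}$, and also $\overline G_{h_{k+1}}(x)$ for every $\|x\|\ge L_{k+1}$, are bounded by $v_k^2+e_k$, where

$$e_k=AL_k^{11}\exp\!\big(-c\,\delta^2L^a\,2^{ka}(k+1)^{-10}\big).$$

Let $b_k=2^k$ if $a>1$, and $b_k=2^{ka}(k+1)^{-10}$ if $a\le1$. In both cases

$$b_0=1,\qquad b_{k+1}\le2b_k,\qquad 2^{ka}(k+1)^{-10}\ge c\,(b_{k+1}+k+1).$$

For $A_0$ large we therefore have $e_k\le\frac14e^{-b_{k+1}}$ for all $k$.

Choose $\varepsilon_0=1/(2eA_1)$, so that $v_0\le\frac12e^{-b_0}$. If $v_k\le\frac12e^{-b_k}$, then $v_k^2+e_k\le\frac12e^{-b_{k+1}}$, so the bound propagates to all $k$. Consequently $\overline G_{h-\delta}(x)\le e^{-b_{k+1}}$ for $L_{k+1}\le\|x\|<L_{k+2}$, which is the claim. ∎

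This criterion leaves no intermediate regime around $h_c$. Put $\delta_L=(A_0L^{-a}\log L)^{1/2}$.

**Corollary 3.**

*(i) If $h<h_c$, there is $c=c(h)>0$ such that, for large $|x|$, $\overline G_h(x)$ is at most $e^{-c|x|}$ when $a>1$, and at most $\exp(-c|x|^a/\log^{10}|x|)$ when $a\le1$.*

*(ii) If $L\ge2$ and $h>h_c+\delta_L$, then $L^2s_L(h)>\varepsilon_0$.*

*Proof.* For (i), take $h<h'<h_c$. The quantity $L^2s_L(h')$ is bounded by $\sum_{\|x\|=L}|x|^2\overline G_{h'}(x)$. This is a term of a convergent series, so it tends to zero. Proposition 2 then applies with $\delta=h'-h$ and $L$ large.

If (ii) failed, Proposition 2 would make the sum in Eq. (5) finite at $h-\delta_L>h_c$. ∎

A reflection argument, familiar from critical percolation [17], turns part (ii) into a pointwise bound.

**Lemma 4.** *For every $h$, $L$ and coordinate vector $e_i$,*

$$\overline{G_{B_{3L}}(0,\pm2Le_i)}\ge\big(s_L(h)/26L^2\big)^2. \tag{10}$$

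*If $h>h_c$, there is $c=c(h)>0$ such that, for all integers $\rho\ge1$ and all $\|v\|\le\rho$,*

$$\overline{G_{B_{3\rho}}(0,v)}\ge c\,\rho^{-24}. \tag{11}$$

*Proof.* Some $y\in\partial B_L$ satisfies $\overline{G_{B_L}(0,y)}\ge s_L/26L^2$. By symmetry we may take $y_1=L$. Reflection in the plane $x_1=L$ fixes $y$ and sends $0$ to $2Le_1$, so the same bound holds for $\overline{G_{B_L(2Le_1)}(y,2Le_1)}$. The Griffiths and Harris inequalities give Eq. (10).

For $h>h_c$, Corollary 3(ii) makes the right side of Eq. (10) at least $cL^{-8}$ for all large $L$. A single bond has averaged correlation at least $\overline{\tanh J}$, which is positive because $s_L(h)>0$. We can reach $v$ by at most three axial moves of large even length and a bounded number of unit steps. Multiplying the corresponding bounds, again by Griffiths and Harris, gives Eq. (11). ∎

## 4. Large-deviation methods

For a finitely supported probability measure $\mu$ on $\mathbb Z^3$, let $\mathcal E(\mu)=\sum_{x,y}\mu_x\mu_yC(x-y)$. The next lemma bounds the cost of raising the field on a set.

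**Lemma 5.** *Let $F\in[0,1]$ be an increasing function of the field on a finite set $T$. Suppose that $b\ge0$ and $b\,(C*\mu)\ge\tau$ on $T$. Then, for every $\theta>1$,*

$$\overline{F(h+\eta)}\ \ge\ \Big[\overline{F(h+\tau+\eta)}\Big]^{\theta}\exp\Big(-\frac{\theta}{\theta-1}\,\frac{b^2\mathcal E(\mu)}2\Big). \tag{12}$$

*Proof.* The weight $Z=\exp\big(b\sum_y\mu_y\eta_y-b^2\mathcal E/2\big)$ shifts the mean of $\eta$ by $b\,C*\mu$ and preserves its covariance. With $\theta'=\theta/(\theta-1)$, Hölder's inequality gives

$$\overline{F(h+\tau+\eta)}\le\overline{Z\,F(h+\eta)}\le\Big[\overline{F(h+\eta)}\Big]^{1/\theta}e^{(\theta'-1)b^2\mathcal E/2}.$$

Raise both sides to the power $\theta$ and use $\theta(\theta'-1)=\theta'$. ∎

In the rest of this section $a\le1$ and $R=|x|\to\infty$. All error terms are uniform in the direction of $x$.

Let $m$ be the probability measure on $[0,1]$ with density proportional to $[s(1-s)]^{(a-1)/2}$. For $a<1$ it is the Riesz equilibrium measure of the segment [18,11], and

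$$\int_0^1\frac{m(ds')}{|s-s'|^a}=\frac1{c_a}\quad(0\le s\le1),\qquad c_a=\frac{\cos(\pi a/2)}{\pi}\,\frac{\Gamma\big(\frac{1+a}2\big)^2}{\Gamma(1+a)}. \tag{13}$$

Define

$$V(R)=\frac{\kappa}{c_aR^a}\quad(a<1),\qquad V(R)=\frac{2\kappa\log R}{R}\quad(a=1). \tag{14}$$

### A tube around the segment

Take $\rho=\lceil R^{1-a/2}\rceil$ if $a<1$, and $\rho=\lceil\log^2R\rceil$ if $a=1$. Let $T$ be the set of sites within distance $6\rho$ of the segment $[0,x]$.

**Lemma 6.** *For each $\gamma\in(0,1)$ and all large $R$, there is a probability measure $\mu$ with $\mathcal E(\mu)\le(1+\gamma)V(R)$ and $C*\mu\ge(1-\gamma)V(R)$ on $T$.*

*Proof.* Suppose first that $a<1$. Divide $[0,1]$ into $N=\lceil R\rceil$ equal intervals $I_j$, and put mass $m(I_j)$ on a site $y_j$ nearest to $jx/N$.

For $s\in I_i$ and $s'\in I_j$, Eq. (3) gives $R^aC(y_i-y_j)\le A|s-s'|^{-a}$. For fixed $s\ne s'$ the left side tends to $\kappa|s-s'|^{-a}$. Dominated convergence and Eq. (13) yield $\mathcal E(\mu)\sim V(R)$.

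Now let $z\in T$ lie within $6\rho$ of the point $sx$. Since $\rho=o(R)$, for each fixed $\epsilon>0$,

$$(C*\mu)(z)\ge(1-o(1))\,\kappa R^{-a}\int\frac{m(ds')}{(|s-s'|+\epsilon)^a}.$$

As $\epsilon\downarrow0$ the integral increases to $1/c_a$. The convergence is uniform in $s$, by Dini's theorem.

For $a=1$, put equal masses on sites $y_j$ nearest to $jx/R$, for the integers $j\in[-\gamma R/4,\,R+\gamma R/4]$. There are $(1+\gamma/2)R+O(1)$ of them. For every $i$,

$$\sum_jC(y_i-y_j)\le(2\kappa+o(1))\log R.$$

For $z\in T$ near $sx$, the terms with $\rho\log R\le|j-sR|\le\gamma R/4$ already contribute $(2\kappa-o(1))\log R$ to $\sum_jC(z-y_j)$. Both claims follow. ∎

### Shells between the two points

Set

$$n=\lfloor R^a/\log^3R\rfloor,\qquad D=R/n,\qquad r=\lfloor D/20\rfloor,\qquad R_j=(j-\tfrac12)D,$$

for $1\le j\le n$. Define thin and thick shells by

$$\Sigma_j=\{z:R_j\le|z|<R_j+1\},\qquad N_j=\{y:\big||y|-R_j\big|\le D/8\}.$$

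For large $R$ we have $B_r(z)\subset N_j$ whenever $z\in\Sigma_j$. The restrictions of $\zeta^r$ to the different $N_j$ are independent.

**Lemma 7.** *For large $R$ and every realization of the disorder,*

$$G(0,x)\le\prod_{j=1}^n\min\Big\{1,\ \sum_{z\in\Sigma_j}S_r(z)\Big\}. \tag{15}$$

*Proof.* Work in a large finite cube. The blocks $\big||y|-R_j\big|\le D/4$ divide the remaining sites into $n+1$ radial regions. The first region contains $0$ and the last contains $x$. Merge the spins of each region into a single spin, obtaining $\tau_0,\dots,\tau_n$. By Griffiths' inequality this can only increase $G(0,x)$.

Consecutive blocks now share one spin. By spin-flip symmetry,

$$\langle\tau_0\tau_n\rangle=\prod_j\langle\tau_{j-1}\tau_j\rangle_j ,$$

where each factor is computed in its own block and is at most $1$.

The shell $\Sigma_j$ separates $\tau_{j-1}$ from $\tau_j$. Equation (6) therefore bounds the $j$th factor by $\sum_{z\in\Sigma_j}\langle\sigma_z\tau_j\rangle_j$. A second application, with $U=B_r(z)$, bounds each term by $S_r(z)$. ∎

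Let $w_j=m([(j-1)/n,j/n])$.

**Lemma 8.** *Uniformly over $I\subset\{1,\dots,n\}$ and over all choices of $y_j\in N_j$,*

$$\operatorname{Var}\Big(\sum_{j\in I}w_j\psi^r_{y_j}\Big)\le(1+o(1))\,V(R).$$

*Proof.* By Eq. (4), the diagonal covariances are at most $AD^{-a}$. For $i\ne j$ we have $|y_i-y_j|\ge(|i-j|-\frac14)D$. Since $D\to\infty$, the corresponding covariance is at most $(\kappa+o(1))[(|i-j|-\frac14)D]^{-a}$. We may sum these nonnegative bounds over all $i$ and $j$.

For $a<1$, multiply the bounds by $R^a$ and regard them as step functions of $(s,s')\in[0,1]^2$. They are dominated by $A|s-s'|^{-a}$ and converge to $\kappa|s-s'|^{-a}$. Equation (13) gives the claim.

For $a=1$ we have $w_j=1/n$. The sum is then at most $(2\kappa+o(1))\log n/(nD)\sim V(R)$. ∎

## 5. Results

### 5.1 Thermal exponent for $a\le1$

**Theorem 9.** *Let $0<a\le1$ and suppose that $h_c$ is finite. For every $h<h_c$ and every $k>0$,*

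$$\lim_{|x|\to\infty}V(|x|)\,\log\overline{G(0,x)^k}=-\tfrac12(h_c-h)^2. \tag{16}$$

*Proof.* Put $t=h_c-h$ and $V=V(R)$.

**Lower bound.** Fix $\delta>0$, $\gamma\in(0,1)$ and $\theta>1$, and let $F=G_T(0,x)^k$.

Join $0$ to $x$ by $\lceil2R/\rho\rceil$ steps of length at most $\rho$, through sites nearest to equally spaced points of the segment. The cubes of radius $3\rho$ around these sites lie in $T$. At level $h_c+\delta$, Eq. (11) and the Griffiths and Harris inequalities give

$$\overline{G_T(0,x)}\ge(c\rho^{-24})^{\lceil2R/\rho\rceil}=e^{-o(1/V)}.$$

The last equality uses the choice of $\rho$. The same estimate holds for $\overline F$, because $\overline F\ge\big[\overline{G_T(0,x)}\big]^{\max(k,1)}$.

Apply Lemma 5 with the measure of Lemma 6, $\tau=t+\delta$ and $b=\tau/[(1-\gamma)V]$. Since $G\ge G_T$, at level $h$ we obtain

$$\liminf_{R\to\infty}V\log\overline{G(0,x)^k}\ge-\frac{\theta}{\theta-1}\,\frac{1+\gamma}{(1-\gamma)^2}\,\frac{(t+\delta)^2}2 .$$

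Now let $\theta\to\infty$ and $\gamma,\delta\to0$.

**Upper bound.** Fix $\delta\in(0,t/2)$ and a small $\gamma>0$. Call shell $j$ *raised* if $\psi^r_y>t-2\delta$ for some $y\in N_j$. If it is not raised, then $h+\eta\le h_c-2\delta+\zeta^r$ on $N_j$. Its factor in Eq. (15) is then at most

$$X_j=\min\Big\{1,\ \sum_{z\in\Sigma_j}S_r(z;h_c-2\delta+\zeta^r)\Big\}.$$

The $X_j$ are independent. By Eq. (8) and Corollary 3(i), applied at level $h_c-\delta$,

$$\overline{X_j}\le\epsilon_R:=AR^3\exp(-c\,r^a/\log^{10}r).$$

Our choice of $n$ ensures that

$$n\log R=o(1/V),\qquad V\,n\log(1/\epsilon_R)\to\infty. \tag{17}$$

The first relation is immediate. For the second, when $a<1$, $\log(1/\epsilon_R)$ exceeds a positive power of $R$. When $a=1$, we have $n\log(1/\epsilon_R)\ge cR/(\log\log R)^{10}$, while $1/V$ is of order $R/\log R$.

We distinguish two cases.

*At least $\gamma n$ shells are not raised.* Sum over the possible sets of $\lceil\gamma n\rceil$ such shells, and use $\overline{X_j^k}\le\epsilon_R^{\min(k,1)}$. The contribution of this case to $\overline{G^k}$ is at most

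$$2^n\epsilon_R^{\gamma n\min(k,1)}.$$

By Eq. (17), this is smaller than $e^{-M/V}$ for every fixed $M$ once $R$ is large.

*Fewer than $\gamma n$ shells are not raised.* Let $I$ be the set of raised shells. Since $m$ has a density, $\sum_{j\in I}w_j\ge1-\omega(\gamma)$, where $\omega(\gamma)\to0$ as $\gamma\to0$. There are therefore sites $y_j\in N_j$ with

$$\sum_{j\in I}w_j\psi^r_{y_j}\ge(t-2\delta)(1-\omega(\gamma)).$$

The number of choices of $I$ and of these sites is at most $(AR^3)^n=e^{o(1/V)}$. For each choice the left side is a centred Gaussian variable, whose variance is bounded by Lemma 8. This case thus has probability at most

$$\exp\Big(-\frac{(t-2\delta)^2(1-\omega(\gamma))^2-o(1)}{2V}\Big).$$

Since $G\le1$, the same expression bounds its contribution to $\overline{G^k}$. Adding the two cases and letting $\gamma,\delta\to0$ completes the proof. ∎

For $a<1$ and $k=1$, Eq. (16) is Eq. (2). For $a=1$ it reads

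$$\overline G_h(x)=\exp\Big(-(1+o(1))\frac{|x|}{\xi\log|x|}\Big),\qquad\xi=\frac{4\kappa}{(h_c-h)^2}.$$

Both cases can be written as $\xi=\xi_0\,(h_c-h)^{-2/a}$, where $\xi_0=(2\kappa/c_a)^{1/a}$ for $a<1$ and $\xi_0=4\kappa$ for $a=1$. The rate is isotropic and is the same for all moments of $G$. It depends on $K$ only through $h_c$.

**Corollary 10.** *Let $0<a\le1$.*

*(i) In model (T), $\xi=\xi_0\,[\log(\beta_c/\beta)]^{-2/a}$ for all $\beta<\beta_c=e^{h_c}$.*

*(ii) In model (D), at any fixed $\beta$ with $h_c$ finite,*

$$\xi=\xi_0\,[\Phi^{-1}(p_c)-\Phi^{-1}(p)]^{-2/a}\qquad\text{for all }p<p_c=\Phi(h_c).$$

*(iii) In model (D), let $\beta_c(h)$ be the supremum of the $\beta$ for which the sum in Eq. (5) converges. For almost every $h$ with $\beta_c(h)<\infty$,*

$$\lim_{\beta\uparrow\beta_c(h)}(\beta_c(h)-\beta)^{2/a}\,\xi=\xi_0\,|\beta_c'(h)|^{2/a}.$$

*Proof.* Parts (i) and (ii) restate Theorem 9.

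For (iii), the function $\beta_c$ is nonincreasing, so it is differentiable at almost every $h$ where it is finite. At such a point put $\lambda=|\beta_c'(h)|$ and $\beta=\beta_c(h)-t$, with $t>0$ small.

If $\lambda'>\lambda$, then $\beta_c(h+t/\lambda')>\beta$, so $h_c(\beta)\ge h+t/\lambda'$. If $0<\lambda'<\lambda$, then $\beta_c(h+t/\lambda')<\beta$, so $h_c(\beta)\le h+t/\lambda'$. Hence $t/(h_c(\beta)-h)\to\lambda$, and Theorem 9 gives the limit.

Should $h_c(\beta)$ be infinite, the upper bound of Theorem 9 holds with any finite level in its place. Then $\xi=0$, in agreement with the formula. ∎

Thus $\nu=2/a$ exactly when model (T) is tuned by temperature and when model (D) is tuned by concentration. When model (D) is tuned by temperature, $\nu\le2/a$ at almost every concentration. Equality holds wherever the critical line has a finite nonzero slope.

### 5.2 Thermal exponent for $1<a<3$

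In this range the decay is exponential, and we use the usual definition

$$\xi^{-1}=-\lim_{N\to\infty}N^{-1}\log\overline G_h(Ne_1).$$

**Theorem 11.** *Let $1<a<3$ and suppose that $h_c$ is finite. Then $0<\xi<\infty$ for every $h<h_c$. For small $t=h_c-h$,*

$$\xi\ge c\,\frac{t^{-2/a}}{\log(1/t)}.$$

*Proof.* Since $h_c<\infty$, the function $K$ is positive for large arguments. Hence $\overline G_h(e_1)\ge\overline{\tanh J}>0$.

By the Griffiths and Harris inequalities, $-\log\overline G_h(Ne_1)$ is subadditive in $N$. The limit defining $\xi^{-1}$ therefore exists, is finite, and equals the infimum over $N$. It is positive by Corollary 3(i).

Take $L=\lceil t^{-2/a}\rceil$ and $\tau=t+2\delta_L$, so that $\tau^2L^a\le A\log L$. Let $\mu$ be uniform on $B_L$. By Eq. (3), $C*\mu\ge cL^{-a}$ on $B_L$ and $\mathcal E(\mu)\le AL^{-a}$.

Apply Lemma 5 to $F=S_L(0)/26L^2$, with $\theta=2$ and $b=\tau L^a/c$. Here $b^2\mathcal E(\mu)\le A\log L$. Corollary 3(ii), at level $h_c+2\delta_L$, then gives $s_L(h)\ge L^{-A}$.

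By Eq. (10), $\overline G_h(2Le_1)\ge L^{-A}$, with a larger $A$. Hence $\xi^{-1}\le A\log L/L$. ∎

For the Gaussian dilution with $a=2$, this gives $\nu\ge1$ as $p\uparrow p_c$. A value such as $0.7151$ [5] is therefore impossible for the divergence of this length with concentration.

### 5.3 Critical couplings

It remains to check that the hypothesis on $h_c$ is satisfied.

**Proposition 12.** *In model (T), $h_c$ is finite. In model (D), $h_c>-\infty$ for all $\beta$, and $h_c<\infty$ for all sufficiently large $\beta$.*

*Proof.* Fix $L\ge2$ with $L^a\ge A_0\log L$. As $h\to-\infty$, all couplings in $B_L$ tend to zero, so $s_L(h)\to0$. Proposition 2, with $\delta=1$, gives $h_c>-\infty$.

For the other bound we use the random-cluster representation [19]. It implies that $G(0,x)$ is at least the connection probability in independent bond percolation with parameters $\tanh J_{xy}$. Restrict this percolation to a coordinate plane.

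At fixed disorder, let $G'(z,y)$ be the probability that two dual sites are joined by a dual path crossing only closed bonds. Let $S'_L(z)$ be the sum, over $y$ on the boundary of the dual square of radius $L$ around $z$, of the probability that such a path from $z$ first reaches that boundary at $y$.

By independence of the bonds, $G'$ and $S'_L$ satisfy Eq. (7). The variable $S'_L$ is local, is bounded by $26L^2$ and by the corresponding sum of $G'$, and is decreasing in the field. The proofs of Lemma 1 and Proposition 2 therefore apply with the signs of all shifts reversed.

Moreover, $\overline{S'_L}\le32L\,\overline{(1-\tanh J)}$. The criterion is thus met for large $h$ in model (T), and for large $\beta$ and $h$ in model (D). For such parameters $\overline{G'}$ decays faster than any power.

A closed dual circuit around the segment $[0,Me_1]$ must cross the axis on both sides of it. Summing $\overline{G'}$ over the two crossing positions shows that such a circuit has probability below $1/2$ when $M$ is large. With probability at least $1/2$, some site of the segment is then connected to infinity. By translation invariance, the origin is connected to infinity with positive probability.

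Consequently $\sum_{\|x\|=N}\overline G_h(x)\ge c$ for every $N$, and the sum in Eq. (5) diverges. ∎

## 6. Conclusions

For $a\le1$ we have obtained a closed formula for the decay length of the averaged correlation in the three-dimensional Ising model with Gaussian correlated disorder. It holds at every $h<h_c$ and gives the Weinrib–Halperin exponent $\nu=2/a$ with no corrections to scaling in the variable $h_c-h$. Its amplitude is fixed by the tail of the disorder covariance alone. Because the decay is slower than any exponential, the structure factor is smooth but not analytic at zero momentum, so the line shape cannot be exactly Lorentzian.

For $1<a<3$ the decay is exponential and $\nu\ge2/a$. At $a=2$ this proves one side of the relation tested in Ref. [1], with the concentration as tuning parameter.

We have not proved the matching upper bound for $a>1$, nor the equality for finite-size lengths at any $a$. We have also not shown that the point defined by Eq. (5) coincides with the onset of spontaneous magnetization, or that the slope in Corollary 10(iii) is nonzero. The non-Gaussian line-defect model of Ref. [1] is not covered.
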